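\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\sc Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}
\title[Strong connectivity of the Engel graph]
{A short proof of the strong connectivity of the Engel graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detomi, Lucchini and Nemmi proved that, when $G/Z_\infty(G)$ is not almost
simple, the Engel graph of a finite group $G$ is strongly connected precisely
if $G/Z_\infty(G)$ is not a Frobenius group. We give a short proof whose
deepest ingredient is Burnside's transfer theorem. It also lowers the known
bound for the diameter of these graphs from $12$ to $8$.
\end{abstract}

\maketitle

\section{Introduction}

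Let $G$ be a finite group, with hypercenter $Z_\infty(G)$ and Fitting subgroup
$F(G)$. For $x,y\in G$ put $[x,{}_0y]=x$ and $[x,{}_{i+1}y]=[[x,{}_iy],y]$, and
write $x\mapsto y$ when $[x,{}_ny]=1$ for some $n\geq 1$. The \emph{Engel graph}
$\Gamma(G)$ is the directed graph that this relation defines on
$G\setminus Z_\infty(G)$. It is a directed relative of the commuting graph,
suggested by Cameron \cite[Section 11.1]{cam} and first investigated by Detomi,
Lucchini and Nemmi \cite{dln}.

A directed graph is \emph{strongly connected} if each vertex can be reached from
each other one along a directed path. As usual, $G$ is a \emph{Frobenius group}
with \emph{complement} $H$ if $1<H<G$ and $H\cap H^g=1$ for all
$g\in G\setminus H$. The purpose of this note is to give a simpler proof of the
main theorem of \cite{dln}.

\begin{theorem}[{\cite[Theorem 1.2]{dln}}]\label{main}
Let $G$ be a finite group for which $G/Z_\infty(G)$ is not almost simple. The
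graph $\Gamma(G)$ fails to be strongly connected if and only if $G/Z_\infty(G)$
is a Frobenius group.
\end{theorem}

The proof in \cite{dln} is a case analysis of the generalized Fitting subgroups
of $G$ and $G/F(G)$. It uses Thompson's theorem on fixed-point-free
automorphisms, the Brauer--Suzuki theorem and a lemma of Hall--Higman type taken
from Parker's work on commuting graphs \cite{parker}. Lucchini and Spiga later
settled the almost simple case \cite{ls1}. In \cite{ls2} they showed that the
strongly connected graphs of Theorem \ref{main} have diameter at most $12$, by
combining the arguments of \cite{dln} with the classification of the finite
simple groups.

None of these tools is needed here. We fix a normal subgroup $N\neq1$ and show
that, if some vertex cannot be reached from $N$, then the normalizer of a
suitable subgroup of prime order meets its other conjugates trivially
(Proposition \ref{key}). The reason is that this subgroup can be recovered from
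the centralizer of any non-trivial element of its normalizer. The argument is
the same for soluble and insoluble groups, and it produces short paths.

\begin{theorem}\label{diam}
Let $G$ be a finite group for which $\bar G=G/Z_\infty(G)$ is neither Frobenius
nor almost simple. Then $\diam\Gamma(G)\leq 8$, and $\diam\Gamma(G)\leq 5$ if
$F(\bar G)\neq 1$. When $Z_\infty(G)=1$, these bounds remain valid if one keeps
only the edges $x\mapsto y$ with $[x,{}_2y]=1$.
\end{theorem}

The last assertion contains \cite[Theorem 3.12]{dln}. We do not revisit the
separate theorems of \cite{dln} on weak connectivity and on the sharp bound $4$
for soluble groups.

The result closest to Proposition \ref{key} is due to Farrell and Parker
\cite[Theorem 11]{fp}: in the undirected normalising graph of a soluble group
that is not Frobenius, every vertex is within distance $3$ of any given minimal
normal subgroup. They too, like \cite[Proposition 3.10]{dln}, obtain a Frobenius
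complement as the normalizer of a subgroup $P$ of prime order. Both papers first
prove that $PF(G)$ is normal in $G$, which requires the theorems of Thompson and
of Hall--Higman type; this is the step we avoid. The observation that a vertex
which is hard to reach has a normalizer acting fixed-point-freely comes from
\cite[Lemma 3.5]{dln}, and a smallest prime is combined with Burnside's theorem,
in a different way, in \cite[Lemma 3.7]{dln}.

Section \ref{sec:2} contains three known lemmas, all with full proofs. The new
argument and the proofs of the two theorems are in Section \ref{sec:3}.

\section{Preliminary results}\label{sec:2}

All groups are finite, $X^\#$ denotes $X\setminus\{1\}$, and
$[x,y]=x^{-1}y^{-1}xy=(y^{-1})^xy$. We write $x\mapsto_2y$ if $[x,{}_2y]=1$.
Since $x\mapsto_2x$, we may allow repeated vertices in a path. A subgroup $X$ of
$G$ \emph{acts fixed-point-freely} on a normal subgroup $N$ if $C_N(x)=1$ for
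all $x\in X^\#$. Apart from Sylow's theorems, we quote only two textbook facts.
\begin{itemize}
\item[(A)] For $p$ odd, a $p$-group whose subgroups of order $p^2$ are all
cyclic is itself cyclic \cite[Theorem 5.4.10]{gor}.
\item[(B)] (Burnside) If $p$ is the smallest prime dividing $|X|$ and the Sylow
$p$-subgroups of $X$ are cyclic, then $X$ has a normal $p$-complement
\cite[10.1.9]{rob}.
\end{itemize}

The first lemma is essentially \cite[Lemmas 2.1, 2.2 and 5.8]{dln}.

\begin{lemma}\label{edges}
Let $x,y\in G$.
\begin{enumerate}
\item If $y$ lies in an abelian subgroup $A$ normalized by $x$, then
$x\mapsto_2y$. In particular this holds if $x$ normalizes $\gen y$.
\item We have $x\mapsto y$ if and only if $\bar x\mapsto\bar y$ in
$\bar G=G/Z_\infty(G)$.
\item If $G$ is a Frobenius group with complement $H$, and $x\mapsto y\in H^\#$,
then $x\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
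(1) The element $[x,y]=(y^{-1})^xy$ lies in $A$, so it commutes with $y$.

(2) One implication is clear. For the other, if
$[x,{}_ny]\in Z_\infty(G)=Z_m(G)$, then $[x,{}_{n+m}y]=1$.

(3) If $[w,y]\in H$, then $1\neq y^w\in H\cap H^w$, so $w\in H$. Starting from
$[x,{}_ny]=1$, apply this in turn to $w=[x,{}_{n-1}y],\dots,[x,y],x$.
\end{proof}

The next two lemmas and the methods used to prove them are classical; see
\cite[Sections 10.1 and 10.3]{gor} or \cite[Chapter 6]{isa}.

\begin{lemma}\label{fpf}
Let $1\neq N\unlhd G$ and let $a\in G$ satisfy $C_N(a)=1$.
\begin{enumerate}
\item Every element of the coset $Na$ is conjugate to $a$ under $N$.
\item $N_G(\gen a)$ normalizes a non-trivial abelian subgroup of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $a$ has $|N|$ conjugates under $N$, and they all lie in $Na$.

(2) Let $r$ be a prime dividing $|N|$. By (1), all elements of $Na$ normalize
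the same number $k$ of Sylow $r$-subgroups of $N$. These subgroups form a single
$N$-orbit, so each of them, say $R$, is normalized by exactly $|N_N(R)|$
elements of $Na$. Counting pairs gives
\[
k|N|=|N:N_N(R)|\,|N_N(R)|=|N|.
\]
Thus $\gen a$ normalizes a unique Sylow $r$-subgroup of $N$. This subgroup and
its center are therefore normalized by $N_G(\gen a)$.
\end{proof}

\begin{lemma}\label{unique}
Let $1\neq N\unlhd G$, let $1\neq X\leq G$ act fixed-point-freely on $N$, and
let $p$ be the smallest prime dividing $|X|$. Then $X$ has a unique subgroup of
order $p$, and this subgroup is central in $X$.
\end{lemma}

\begin{proof}
Suppose $p=2$. If $t\in X$ is an involution, then $(nt)^2=1$ for all $n\in N$ by
Lemma \ref{fpf} (1), so $t$ inverts every element of $N$. The product of two
involutions of $X$ thus centralizes $N$ and must be trivial. Hence $X$ has just
one involution, which is necessarily central.

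Now let $p$ be odd. We first check that a subgroup $Y\leq X$ of order $rs$, with
$r\leq s$ primes, is cyclic. If not, $Y$ has a normal subgroup $\gen a$ of order
$s$ and is the union of $s+1$ distinct subgroups $Y_0,\dots,Y_s$ of prime order.
By Lemma \ref{fpf} (2), $Y$ normalizes an abelian subgroup $1\neq V\leq N$. For
$v\in V$ and $1\neq W\leq Y$, the product $\prod_{w\in W}v^w$ is centralized by
$W$ and so is trivial. Hence
\[
1=\prod_{i=0}^{s}\prod_{w\in Y_i}v^w=v^s\prod_{w\in Y}v^w=v^s .
\]
So $V$ is an $s$-group, which forces $C_V(a)\neq1$, a contradiction.

By (A) all Sylow subgroups of $X$ are cyclic, and by (B) $X$ has a normal
$p$-complement $K$. Let $z\in X$ have order $p$ and let $q$ be a prime dividing
$|K|$. The number of Sylow $q$-subgroups of $K$ is prime to $p$, so $z$
normalizes one of them, say $Q$. If $Q_0$ is the subgroup of order $q$ in $Q$,
then $Q_0\gen z$ has order $pq$ and is cyclic. The automorphisms of the cyclic
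group $Q$ that are trivial on $Q_0$ form a $q$-group, so $z$ centralizes $Q$.
As $z$ also centralizes a Sylow $p$-subgroup containing it, we get $z\in Z(X)$.
All elements of order $p$ therefore lie in a single Sylow $p$-subgroup, and this
is cyclic.
\end{proof}

We denote the subgroup given by Lemma \ref{unique} by $\mu(X)$. Its uniqueness
implies that $\mu(X^g)=\mu(X)^g$ for all $g\in G$.

\section{Proof of Theorems \ref{main} and \ref{diam}}\label{sec:3}

For $x,y\in G^\#$, let $d(x,y)$ be the least length of a path
$x\mapsto_2\cdots\mapsto_2y$ inside $G^\#$, with $d(x,y)=\infty$ if there is no
such path. We show that a non-trivial normal subgroup can always be entered in
one step and that, unless $G$ is Frobenius, every element can be reached from it
in four.

\begin{lemma}\label{enter}
If $1\neq N\unlhd G$ and $x\in G^\#$, then $x\mapsto_2u$ for some $u\in N^\#$.
\end{lemma}

\begin{proof}
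This is clear if $C_N(x)\neq1$. Otherwise $x$ normalizes a non-trivial abelian
subgroup of $N$ by Lemma \ref{fpf} (2), and Lemma \ref{edges} (1) applies.
\end{proof}

\begin{proposition}\label{key}
Let $1\neq N\unlhd G$ and $y\in G^\#$. If $d(v,y)>4$ for all $v\in N^\#$, then
$G$ is a Frobenius group.
\end{proposition}

\begin{proof}
Choose a non-trivial element $z\in C_G(y)$ of least order. This order is a prime
$p$. Put $P=\gen z$ and $H=N_G(P)$. For $h\in H^\#$ and $c\in C_G(h)^\#$, Lemma
\ref{edges} (1) gives the path
\[
c\mapsto_2h\mapsto_2z\mapsto_2y .
\]
By hypothesis, neither $h$ nor $c$ can commute with an element of $N^\#$. So $H$
and all the groups $C_G(h)$ with $h\in H^\#$ act fixed-point-freely on $N$, and
Lemma \ref{unique} applies to each of them.

Since $y\in H$, the subgroup $\mu(H)$ centralizes $y$, so $|\mu(H)|\geq p$ by
the choice of $z$. As $P\leq H$, it follows that $p$ is the smallest prime
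dividing $|H|$ and that $P=\mu(H)\leq Z(H)$.

Let $h\in H^\#$. Then $P\leq C_G(h)$, so $\mu(C_G(h))$ centralizes $P$. It
therefore lies in $H$ and has order at least $p$. Hence $p$ is also the smallest
prime dividing $|C_G(h)|$, and
\[
\mu(C_G(h))=P\qquad\text{for every } h\in H^\#.
\]
Now suppose that $H\cap H^g\neq1$, and take $h\in H^\#$ with $h^g\in H$. Then
\[
P^g=\mu(C_G(h))^g=\mu(C_G(h^g))=P,
\]
so $g\in H$. Finally $H\neq G$, because $H$ acts fixed-point-freely on $N$ and
so $H\cap N=1$. Thus $G$ is a Frobenius group with complement $H$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{diam}]
By Lemma \ref{edges} (2), paths in $\Gamma(G)$ project to paths in
$\Gamma(\bar G)$, and a path of positive length in $\Gamma(\bar G)$ lifts to
$\Gamma(G)$ with any choice of preimages. Since $Z_\infty(\bar G)=1$, we may
replace $G$ by $\bar G$ and assume that the vertex set is $G^\#$. If $G=1$ there
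is nothing to prove.

If $G$ is a Frobenius group with complement $H$, then by Lemma \ref{edges} (3)
no edge leads from $G\setminus H$ to $H^\#$. So $\Gamma(G)$ is not strongly
connected.

Assume that $G$ is neither Frobenius nor almost simple, and let $x,y\in G^\#$.
There are two cases.

\smallskip
\noindent a) $F(G)\neq1$. Put $N=Z(F(G))$. By Proposition \ref{key} there is
$v\in N^\#$ with $d(v,y)\leq4$. As $N$ is abelian and normal, $x\mapsto_2v$ by
Lemma \ref{edges} (1). Hence $d(x,y)\leq5$.

\smallskip
\noindent b) $F(G)=1$. The socle $N$ of $G$ is then a direct product of
non-abelian simple groups, and $C_G(N)=1$. Since $G$ is not almost simple,
$N=S\times T$ with $S,T\neq1$. Lemma \ref{enter} and Proposition \ref{key}
provide $u,v\in N^\#$ with $x\mapsto_2u$ and $d(v,y)\leq4$. We join $u$ to $v$
as in \cite[Lemma 3.3]{dln}. The element $u$ commutes with some $s\in S^\#$:
take the $S$-component of $u$ if it is non-trivial, and any element of $S^\#$
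otherwise. Similarly $v$ commutes with some $t\in T^\#$. Thus
\[
x\mapsto_2u\mapsto_2s\mapsto_2t\mapsto_2v,
\]
and $d(x,y)\leq8$.
\end{proof}

\begin{remark}\rm
The bound $8$ drops to $6$ if one does invoke Thompson's theorem, that a group
with a fixed-point-free automorphism of prime order is nilpotent
\cite[Theorem 10.2.1]{gor}. Indeed, in case b) a power of $y$ of prime order
then centralizes some $v\in N^\#$, as in \cite[Lemma 3.2]{dln}, so that
$d(v,y)\leq2$. The examples in \cite[Section 4]{dln} show that neither bound in
Theorem \ref{diam} can be replaced by a number smaller than $4$.
\end{remark}

\end{document}
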